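\documentclass[12pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{mathtools,amssymb}
\usepackage{hyperref}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\diam}{diam}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\step}[2]{\par\medskip\noindent\textbf{Step #1. #2.}\ }
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\title[Blow-up of $\alpha$-Yang--Mills--Higgs fields]
{Energy identity and sharp blow-up rates for $\alpha$-Yang--Mills--Higgs
fields beyond homogeneous fibers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{$\alpha$-Yang--Mills--Higgs fields; energy identity; no neck property;
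bubble scale; Hopf differential}
\subjclass[2020]{58E15, 58E20, 53C43}

\begin{document}
\begin{abstract}
We study sequences of $\alpha$-Yang--Mills--Higgs fields of bounded energy on a
surface as $\alpha\to1$. The energy identity and the no neck property are known
when the fiber is a round sphere, and for $\alpha$-harmonic maps into homogeneous
spaces. We prove both for two-dimensional fibers with an arbitrary metric, for
locally homogeneous fibers, and for K\"ahler fibers when the bubbles are free
rational curves. The first and last cases require no isometries. In all three
cases the gradient is at most $C(\alpha-1)^{-N}$ near a point where $N$ bubbles
form. This exponent is attained for every $N$.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}
Let $(\Sigma,g)$ be a closed Riemannian surface and $\mathcal P$ a principal
bundle over it with compact connected structure group $G$. Let $G$ act by
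isometries on a closed connected Riemannian manifold $F$, and let $\mu$ be a
smooth gauge invariant potential on $\mathcal F=\mathcal P\times_GF$. For a
connection $A$, a section $\phi$ of $\mathcal F$ and $\alpha\ge1$, put
\[
\mathcal L_\alpha(A,\phi)=\frac12\int_\Sigma
\Big((1+|\nabla_A\phi|^2)^\alpha-1+|F_A|^2+|\mu(\phi)|^2\Big)\,dv_g .
\]
Then $\mathcal L=\mathcal L_1$ is the Yang--Mills--Higgs (YMH) functional, and the
critical points of $\mathcal L_\alpha$ are the \emph{$\alpha$-YMH fields}. For
trivial $G$ and $\mu=0$ they are the $\alpha$-harmonic maps of Sacks and Uhlenbeck
\cite{SU}. Song \cite{Song} used this approximation to construct YMH fields and
described its bubbling as $\alpha\to1$.

Write $D_s(x)$ for a disc in $\R^2=\CC$, with $D_s=D_s(0)$ and $D=D_1$. A
\emph{scale} is a sequence $(y_k,s_k)$ with $y_k\to0$ in $\R^2$ and $0<s_k\to0$.
Two scales are \emph{equivalent} if
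\[
\frac{s_k}{s_k'}+\frac{s_k'}{s_k}+\frac{|y_k-y_k'|}{s_k+s_k'}
\]
is bounded, and \emph{separated} if this quantity tends to infinity. We use the
standard bubbling picture in the following form.

\begin{prop}[cf.\ \cite{Song}]\label{prop:bubbling}
Let $1<\alpha_k\to1$, and let $(A_k,\phi_k)$ be smooth $\alpha_k$-YMH fields with
$\mathcal L_{\alpha_k}(A_k,\phi_k)\le\Lambda$. Along a subsequence the following
hold.
\begin{enumerate}
\item The energy concentrates on a finite set $\mathcal S$. Modulo gauge,
$(A_k,\phi_k)$ converges in $C^\infty_\loc(\Sigma\setminus\mathcal S)$, and the
limit extends to a smooth YMH field $(A_\infty,\phi_\infty)$.
\item Each point of $\mathcal S$ is the center of a conformal chart $D_3$ with
trivializations $A_k=d+a_k$, $\phi_k=u_k\colon D_3\to F$, in which $a_k$ is bounded
in $W^{1,4}$, $a_k\to a_\infty$ uniformly, and $u_k\to u_\infty$ in
$C^1_\loc(D_3\setminus\{0\})$.
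\item In this chart there are pairwise separated scales $(x_k^j,r_k^j)$,
$1\le j\le N$, such that $u_k(x_k^j+r_k^j\,\cdot)$ converges in $C^1_\loc$, off a
finite set, to a nonconstant harmonic sphere $\omega^j$, called a bubble. Along no
subsequence does a scale separated from all of these give a nonconstant limit.
\end{enumerate}
\end{prop}

The question is whether energy or length is left in the annuli between the bubbles.
For $\alpha$-harmonic maps, Li and Wang \cite{LW1} showed that these annuli converge
to geodesics, whose length may be positive or infinite. They also found a
three-dimensional target for which energy is lost \cite{LW2}. The known positive
results for arbitrary sequences rely on isometries of the target. Li and Zhu
\cite{LZ} treated round spheres, and Bayer and Roberts \cite{BR} treated homogeneous
spaces. Pointwise estimates on the necks for these targets are due to Da Lio,
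Rivi\`ere and Schlagenhauf \cite{DRS,Sch}. Li and Qi \cite{LQ} recently gave an
approach through three-circle inequalities and Killing fields. For $\alpha$-YMH
fields, Ai, Li and Zhu \cite[Theorem 1.2]{ALZ} obtained the energy identity and the
no neck property when $F$ is a round sphere.

Our aim is to show that isometries are not needed, and to replace the qualitative
conclusions by sharp estimates. A holomorphic sphere $\omega$ in a K\"ahler manifold
$F$ is a \emph{free rational curve} if $\omega^*TF$ is generated by its holomorphic
sections. We embed $F$ isometrically and equivariantly in some $\R^K$ \cite{MoS},
write $E(\omega)=\frac12\int|\nabla\omega|^2$, and set
\[
d_k^{ij}=|x_k^i-x_k^j|+r_k^i+r_k^j,\qquad
b_k^{ij}(x)=\frac{d_k^{ij}}{(d_k^{ij}+|x-x_k^i|)^2},\qquad
\rho_k(x)=\min_j\big(|x-x_k^j|+r_k^j\big).
\]

\begin{thm}\label{thm:main}
Let $(A_k,\phi_k)$ be as in Proposition \ref{prop:bubbling}. Assume one of the
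following:
\begin{itemize}
\item[(i)] $\dim F=2$;
\item[(ii)] $F$ is locally homogeneous;
\item[(iii)] $F$ is K\"ahler and every bubble is a free rational curve.
\end{itemize}
Then the following statements hold, with $c,C>0$ independent of $k$.
\begin{enumerate}
\item \emph{Energy identity.} Summing over the bubbles at all points of $\mathcal S$,
\[
\lim_{k\to\infty}\mathcal L_{\alpha_k}(A_k,\phi_k)
=\mathcal L(A_\infty,\phi_\infty)+\sum_\omega E(\omega).
\]
\item \emph{No neck property.} At each point of $\mathcal S$ the remainder
\[
\mathcal R_k=u_k-u_\infty-\sum_{j=1}^N
\Big(\omega^j\Big(\frac{\cdot-x_k^j}{r_k^j}\Big)-\omega^j(\infty)\Big)
\]
satisfies $\|\mathcal R_k\|_{L^\infty(D)}+\|\nabla\mathcal R_k\|_{L^{2,1}(D)}\to0$.
\item \emph{Rate of blow-up.} At a point of $\mathcal S$ with $N$ bubbles,
\begin{equation}\label{eq:rate}
\min_j r_k^j\ge c(\alpha_k-1)^N,\qquad
\|\nabla_{A_k}\phi_k\|_{L^\infty(D)}\le C(\alpha_k-1)^{-N},
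\end{equation}
and
\begin{equation}\label{eq:pointwise}
|\nabla u_k|\le C\Big(1+\sum_{i,j}b_k^{ij}\Big)\quad\text{in }D.
\end{equation}
\end{enumerate}
\end{thm}

\begin{cor}\label{cor:uniform}
Assume \textup{(i)} or \textup{(ii)}. Let $E_0\in(0,\infty]$ be the infimum of the
energies of nonconstant harmonic spheres in $F$. For every $\Lambda$ there are
$\alpha_0>1$ and $C$ such that every smooth $\alpha$-YMH field with
$1<\alpha\le\alpha_0$ and $\mathcal L_\alpha\le\Lambda$ satisfies
$\|\nabla_A\phi\|_{L^\infty(\Sigma)}\le C(\alpha-1)^{-\lfloor\Lambda/E_0\rfloor}$.
\end{cor}

The proof is local on $\Sigma$, so it applies equally to the interior blow-up on a
disc considered in \cite{ALZ}. To our knowledge, cases (i) and (iii) are new even
for $\alpha$-harmonic maps, and \eqref{eq:rate} is new even for $\alpha$-harmonic
maps into round spheres. The bound on the scale in \cite{ALZ} is
$r_k^{\alpha_k-1}\to1$. For one bubble, the length formula of \cite{LW1} turns the
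absence of necks into $\log(1/r_k)=o((\alpha_k-1)^{-1/2})$. Both allow scales
smaller than any power of $\alpha_k-1$. In the special case of low energy maps of
degree one into the round $S^2$, the scale was determined by Sharp \cite{Sharp}.

Theorem \ref{thm:main} is optimal in three respects. Dimension two in (i) cannot be
replaced by three, by \cite{LW2}. Freeness cannot be omitted from (iii), by
Proposition \ref{prop:nonfree}. The exponent $N$ is attained for every $N$, by
Proposition \ref{prop:tower}.

The proof starts from an estimate which is valid for every fiber.

\begin{prop}\label{prop:general}
In the setting of Proposition \ref{prop:bubbling}, with $F$ arbitrary,
\[
|\nabla u_k|\le C\Big(1+\sum_{i,j}b_k^{ij}+\frac{\sqrt{\alpha_k-1}}{\rho_k}\Big)
\quad\text{in }D.
\]
\end{prop}

To remove the last term, we show that the ratio of the inner to the outer radius of
each neck is at least $c(\alpha_k-1)$. If this fails, then on part of an innermost
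offending neck the map looks like $q+\sqrt{\alpha_k-1}\,p\log|y|$, where $p\ne0$ by
the Pohozaev identity. One may regard $p$ as a force exerted by the neck on the
bubbles inside it. We show that it must vanish, because these bubbles can move in
every direction at negligible cost in energy. In case (ii) they are moved by Killing
fields. In case (i) they are moved by conformal fields of the fiber. These give no
conservation law, but on regions where the map is almost holomorphic or almost
antiholomorphic the error is almost an exact form, and an isoperimetric inequality
controls the boundary terms. In case (iii) we use the holomorphic sections of
$\omega^*TF$.

Several ingredients come from earlier work. The speed $\sqrt{\alpha-1}$ of a neck
was found in \cite{LW1}, and linear profiles on long cylinders appear in \cite{LQ}.
The stress-energy tensor and the Pohozaev identity are used for this problem in
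\cite{Lamm,LW1,ALZ}. The use of Killing fields goes back to H\'elein \cite{Helein}.
The idea of separating the holomorphic and antiholomorphic parts of an almost
harmonic map to $S^2$ by means of its Hopf differential is due to Topping
\cite{Topping}. Freeness, and the rescaling argument by which we exploit it, are
familiar from the gluing theory of holomorphic curves; see \cite{McS}.

Section \ref{sec:pre} collects the basic estimates, and Section \ref{sec:poho}
derives the identities that follow from the stress-energy tensor. Proposition
\ref{prop:general} is proved in Section \ref{sec:neck}. Section \ref{sec:scale}
contains the main step, the bound on the ratio of the radii. The proof of Theorem
\ref{thm:main} is completed in Section \ref{sec:EI}, and Section \ref{sec:ex} gives
the examples.

\section{Preliminaries}\label{sec:pre}
We usually omit the index $k$, which is always taken large. It suffices to prove
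each assertion along a subsequence of any given subsequence, so we pass to
subsequences freely. Constants are independent of $k$. We write
\[
\eps=\alpha-1,\qquad \delta=\sqrt\eps,\qquad e_A=|\nabla_A\phi|_g^2,\qquad
f=\alpha(1+e_A)^\eps\ge1,\qquad V=|\mu|^2.
\]
In a conformal chart $g=e^{2\psi}|dx|^2$ and $\nabla_Au=du+au$. There, derivatives
and integrals are Euclidean, except that $|F_A|$ is always the norm with respect to
$g$. The tension field $\tau(u)$ is the part of $\Delta u$ tangent to $F$.

\subsection{Small energy estimates}
The Euler--Lagrange equations are
\begin{equation}\label{eq:EL}
\nabla_A^*(f\nabla_A\phi)+\tfrac12\nabla V(\phi)=0,\qquad D_A^*F_A+\mathcal J=0,
\end{equation}
where $\nabla V$ is the gradient along the fiber and
$\langle\mathcal J,b\rangle=f\langle\nabla_A\phi,b\phi\rangle$. In an oriented
orthonormal frame the second equation reads
\begin{equation}\label{eq:YM}
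\nabla_{A,1}(*F_A)=\mathcal J_2,\qquad \nabla_{A,2}(*F_A)=-\mathcal J_1 .
\end{equation}
By Kato's inequality, for orthogonal vectors $X,X^\perp$ of equal length,
\begin{equation}\label{eq:Kato}
\big|\partial_X|F_A|\big|\le Cf\,|\nabla_{A,X^\perp}\phi| .
\end{equation}

For $\alpha\le4/3$ the function $f|\nabla_A\phi|$ is bounded in
$L^{2\alpha/(2\alpha-1)}\subset L^{8/5}$. Hence $|F_A|$ is bounded in $W^{1,8/5}$,
and
\begin{equation}\label{eq:L8}
\|F_A\|_{L^8}\le C .
\end{equation}
Uhlenbeck's theorem (\cite{U}, \cite[Theorem B]{W}) gives, on a small disc where
$\|F_A\|_{L^2}$ is small, a gauge with $\|a\|_{W^{1,4}}\le C\|F_A\|_{L^4}$. By
\eqref{eq:L8} the disc can be chosen independently of $k$. These are the gauges of
Proposition \ref{prop:bubbling}(2). In particular $a$ is bounded in $C^{0,1/2}$.

Since $|d\log f|\,|\nabla_A\phi|\le2\eps|\nabla_A^2\phi|$, the first equation in
\eqref{eq:EL} gives $|\nabla_A^*\nabla_A\phi|\le2\eps|\nabla_A^2\phi|+C$. Thus, in
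any gauge in which $a$ is bounded,
\begin{equation}\label{eq:tension}
|\tau(u)|\le C\eps\big(|\nabla^2u|+|\nabla u|^2\big)
+C\big(1+|a||\nabla u|+|\nabla a|\big),
\end{equation}
and therefore
\begin{equation}\label{eq:Laplace}
|\Delta u|\le C\big(\eps|\nabla^2u|+|\nabla u|^2+1+|\nabla a|\big).
\end{equation}

\begin{lem}\label{lem:small}
There is $\eta_0>0$ such that, if $D_s(x)\subset D_3$ and
$\|\nabla u\|_{L^2(D_s(x))}\le\eta_0$, then
\[
s\|\nabla u\|_{L^\infty(D_{s/2}(x))}+s^{3/2}\|\nabla^2u\|_{L^4(D_{s/2}(x))}
\le C\big(\|\nabla u\|_{L^2(D_s(x))}+s^{3/2}\big).
\]
\end{lem}
\begin{proof}
This is the argument of \cite[Proposition 3.1]{SU}. After rescaling to $D$, the term
$1+|\nabla a|$ in \eqref{eq:Laplace} has $L^4$ norm at most $Cs^{3/2}$. Apply the
$W^{2,4/3}$ estimate to $\chi(u-\bar u)$, where $\chi$ is a cut-off function and
$\bar u$ is the mean. The Hessian term is absorbed because $\eps$ is small. The
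quadratic term is absorbed because
$\|\chi|\nabla u|^2\|_{L^{4/3}}\le\eta_0\|\chi\nabla u\|_{L^4}$. This bounds
$\nabla u$ in $L^4_\loc$. The $W^{2,2}$ estimate then bounds $\nabla u$ in
$L^8_\loc$, and the $W^{2,4}$ estimate finishes the proof. The Hessian term is
absorbed each time.
\end{proof}

\subsection{Bubbles and necks}
Part (1) of Proposition \ref{prop:bubbling} is proved in \cite{Song}, and part (2)
follows from the above. We recall the reason for (3). By Lemma \ref{lem:small} and
\eqref{eq:tension}, on any scale the rescaled maps subconverge in $C^1_\loc$, off a
finite set, to a harmonic map of finite energy. By \cite{SU} the limit extends to
$S^2$, and it has energy at least $E_0>0$ unless it is constant. Separated scales
draw their energy from disjoint regions. So the process of adding a new separated
scale with nonconstant limit, along a subsequence, terminates.

Assume that all quotients of the numbers $d^{ij}$ converge in $[0,\infty]$. For
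fixed $i$, sort $d^{i1},\dots,d^{iN},1$ into classes of comparable sequences, and
choose representatives
\[
r^i=s_0^i\ll s_1^i\ll\dots\ll s_{n_i}^i=1,\qquad n_i\le N,
\]
where $\ll$ means that the quotient tends to zero. A \emph{neck} is a triple
$(x^i,r,R)$ with $r=s_l^i$ and $R=s^i_{l+1}$ for some $l<n_i$. Its annuli are
\[
T_L=\{Lr\le|x-x^i|\le R/L\},\qquad L\gg1 .
\]
Necks with different centers may overlap, which does no harm. For each $j$ we have
either $d^{ij}\le Cr$ or $d^{ij}\ge cR$. Consequently
\begin{equation}\label{eq:rho-neck}
\sigma^{-1}\rho(x^i+\sigma y)\to|y|\quad\text{locally uniformly, whenever }
r\ll\sigma\ll R .
\end{equation}

\begin{lem}\label{lem:basic}
\begin{enumerate}
\item For $x\in D$ we have $\rho(x)|\nabla u(x)|\le C$ and
$\rho(x)^{3/2}\|\nabla^2u\|_{L^4(D_{\rho(x)/2}(x))}\le C$.
\item On each neck,
$\lim_{L\to\infty}\limsup_{k\to\infty}\sup_{T_L}|x-x^i||\nabla u|=0$.
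\item $\eps\log(1/r^j)\le C$ for all $j$, $f\le C$ in $D$, and $|F_A|$ is bounded in
$W^{1,2}(D)$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) Suppose $\rho(y)|\nabla u(y)|\to\infty$ with $y=y_k\in D_2$. Then $y\to0$. Let
$y'$ maximize $(\rho(y)/2-|x-y|)|\nabla u(x)|$ and put $s=|\nabla u(y')|^{-1}$. The
maps $u(y'+s\,\cdot)$ have locally bounded gradient, of norm one at the origin, so
they have a nonconstant limit. Since $s=o(\rho(y'))$, the scale $(y',s)$ is
separated from all $(x^j,r^j)$, a contradiction. The Hessian bound now follows from
Lemma \ref{lem:small} on discs of radius $c\rho(x)$.

(2) Otherwise there are radii $r\ll\sigma\ll R$ with
$\sigma\sup_{\partial D_\sigma(x^i)}|\nabla u|\ge c$. By (1) and
\eqref{eq:rho-neck}, $u(x^i+\sigma\,\cdot)$ subconverges in
$C^1_\loc(\CC\setminus\{0\})$ to a nonconstant map. But no $d^{ij}$ is comparable to
$\sigma$, so $(x^i,\sigma)$ is separated from all $(x^j,r^j)$.

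(3) Rescaling at the $j$-th bubble gives
$C\ge\int e_A^\alpha\,dv_g\ge c(r^j)^{-2\eps}$. Together with (1) this bounds $f$.
The last assertion follows from \eqref{eq:Kato}.
\end{proof}

\subsection{Analytic lemmas}
We use the Lorentz norm $\|h\|_{L^{2,1}}=\int_0^\infty|\{|h|>t\}|^{1/2}\,dt$. It is
invariant under $h\mapsto sh(x+s\,\cdot)$, and the formula shows that dominated
convergence holds for it. The function $(1+|y|)^{-2}$ belongs to $L^{2,1}(\R^2)$,
and $\|(t+|y-y_0|)^{-1}\|_{L^{2,1}(D_4)}\le C\log(1/t)$ for $0<t\le1/2$. On any disc,
\begin{equation}\label{eq:osc}
\osc h\le C\|\nabla h\|_{L^{2,1}};
\end{equation}
see \cite[Section 3.3]{Helein}. We also need the following fact about almost
holomorphic functions with small product.

\begin{lem}\label{lem:product}
For $l=1,2$ let $\zeta_l\in W^{1,4}(D,\CC)$ solve
$\bar\partial\zeta_l=c_l\zeta_l+g_l$, with $|\zeta_l|+|c_l|\le C_0$. If
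$\|g_1\|_{L^4}+\|g_2\|_{L^4}+\|\zeta_1\zeta_2\|_{L^1}\le h\le1$, then
\[
\min_{l=1,2}\ \sup_{D_{1/18}}|\zeta_l|\le C(C_0)\,h^{2/5}.
\]
\end{lem}
\begin{proof}
Let $\mathcal C$ be the Cauchy transform on $D$. It is a right inverse of
$\bar\partial$ and is bounded from $L^4$ to $L^\infty$. The functions
\[
H_l=e^{-\mathcal Cc_l}\zeta_l-\mathcal C\big(e^{-\mathcal Cc_l}g_l\big)
\]
are holomorphic. They satisfy $|H_l|\le C_1$ and
$|H_l-e^{-\mathcal Cc_l}\zeta_l|\le Ch$. Hence $\|H_1H_2\|_{L^1(D)}\le Ch$, and so
$|H_1H_2|\le Ch$ on $\overline{D_{1/2}}$. One of the two nonpositive subharmonic
functions $\log(|H_l|/C_1)$ therefore has mean at most $\frac12\log h+C$ on
$\partial D_{1/2}$. At points of $D_{1/18}$ the Poisson kernel of $D_{1/2}$,
relative to normalized arclength, is at least $\frac{1-1/9}{1+1/9}=\frac45$. So this
function is at most $\frac25\log h+C$ in $D_{1/18}$.
\end{proof}

\section{The stress-energy tensor and the Pohozaev identity}\label{sec:poho}
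Define
\[
T=f\langle\nabla_A\phi\otimes\nabla_A\phi\rangle
-\tfrac12\big((1+e_A)^\alpha-1+V-|F_A|^2\big)g .
\]
Its trace is
\begin{equation}\label{eq:trace}
\tr_gT=(1+e_A)^\eps(\eps e_A-1)+1-V+|F_A|^2 .
\end{equation}

\begin{lem}\label{lem:T}
An $\alpha$-YMH field satisfies $\Div_gT=-\frac12d_xV$, where $d_xV$ is the
(bounded) derivative of $V$ in the base variable.
\end{lem}
\begin{proof}
Work in a normal frame and write $\nabla_j=\nabla_{A,j}$. From \eqref{eq:EL} and
$\nabla_l\nabla_j\phi-\nabla_j\nabla_l\phi=F_{lj}\phi$ we get
\[
\nabla_l\big(f\langle\nabla_l\phi,\nabla_j\phi\rangle\big)
=\tfrac12\langle\nabla V,\nabla_j\phi\rangle
+\tfrac12\partial_j(1+e_A)^\alpha+\langle\mathcal J_l,F_{lj}\rangle .
\]
By \eqref{eq:YM} the last term equals $-\frac12\partial_j|F_A|^2$. Gauge invariance
gives $\partial_j(V(\phi))=\langle\nabla V,\nabla_j\phi\rangle+(d_xV)_j$, and the
claim follows.
\end{proof}

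In the conformal chart, put $\Theta=T_{11}+T_{22}$ and
\[
\Psi=T_{11}-T_{22}-2\mathrm iT_{12}
=f\big(|\nabla_{A,1}u|^2-|\nabla_{A,2}u|^2
-2\mathrm i\langle\nabla_{A,1}u,\nabla_{A,2}u\rangle\big).
\]
By \eqref{eq:trace}, Lemma \ref{lem:basic}(3) and Lemma \ref{lem:T}, in $D$ we have
\begin{equation}\label{eq:T-local}
\Theta=\frac\eps\alpha f|\nabla_Au|^2+O(1+|F_A|^2),\qquad
\partial_lT_{lj}=\Theta\,\partial_j\psi+O(1).
\end{equation}
In complex notation the second relation gives
\begin{equation}\label{eq:Hopf}
\bar\partial\Psi+\partial\Theta=O(1+|\Theta|).
\end{equation}

\begin{lem}[cf.\ \cite{LW1,ALZ}]\label{lem:poho}
Let $B=D_s(x^i)\subset D$, with outer normal $\nu$. Then
\begin{multline*}
s\int_{\partial B}f\big((2\alpha-1)|\nabla_{A,\nu}u|^2-|\nabla_{A,\nu^\perp}u|^2\big)\\
=2\eps\int_Bf|\nabla_Au|^2\big(1+(x-x^i)\cdot\nabla\psi\big)
+O\Big(s^2+s\int_{\partial B}|F_A|^2\Big).
\end{multline*}
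\end{lem}
\begin{proof}
Testing the second relation in \eqref{eq:T-local} with $x-x^i$ gives
\[
s\int_{\partial B}T(\nu,\nu)=\int_B\Theta\big(1+(x-x^i)\cdot\nabla\psi\big)+O(s^3).
\]
Insert $2T(\nu,\nu)=f(|\nabla_{A,\nu}u|^2-|\nabla_{A,\nu^\perp}u|^2)+\Theta$ and the
first relation in \eqref{eq:T-local}. The interior curvature term is controlled by
Lemma \ref{lem:basic}(3) and the Friedrichs inequality
$\int_B|F_A|^2\le Cs\int_{\partial B}|F_A|^2+Cs^2\int_B|\nabla|F_A||^2$.
\end{proof}

\section{Estimates on the necks}\label{sec:neck}
In this section $F$ is arbitrary. On a neck $(x^i,r,R)$ put
$v(t,\theta)=u(x^i+e^{t+\mathrm i\theta})$. Let $I=[t_-,t_+]$, where
$t_-=\log(Lr)$ and $t_+=\log(R/L)$, and set
\[
Z_t=[t-1,t+1]\times S^1,\qquad m(t)=\|\nabla v\|_{W^{1,4}(Z_t)},\qquad
w(t)=e^{t_--t}+e^{t-t_+}.
\]
Note that $e^t\le w(t)\le2$ on $I$ and that $w(s)\le e^{|t-s|}w(t)$. For large $L$,
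Lemmas \ref{lem:small} and \ref{lem:basic}(2) give
\begin{equation}\label{eq:m}
m(t)\le C\big(\|\nabla v\|_{L^2([t-2,t+2]\times S^1)}+e^{3t/2}\big),\qquad t\in I,
\end{equation}
and $\sup_Im$ is as small as we wish if first $L$ and then $k$ are large. By
\eqref{eq:Laplace} and $2\eps m\le m^2+\eps^2$,
\begin{equation}\label{eq:Delta-v}
\|\Delta v\|_{L^4(Z_t)}\le C\big(m(t)^2+\eps^2+e^{3t/2}\big).
\end{equation}

\begin{lem}\label{lem:neck}
For a sufficiently large fixed $L$, on every neck and for all $t\in I$,
\begin{gather}
m(t)\le C\big(w(t)+\delta\big),\label{eq:upper}\\
\|\partial_tv(t,\cdot)\|_{L^2(S^1)}^2\ge c\,\delta^2-Ce^{2t}.\label{eq:lower}
\end{gather}
\end{lem}
\begin{proof}
In this proof $C$ is independent of $L$, while $C_L$ may depend on it. Put
\[
n(t)=\|\partial_\theta v(t,\cdot)\|_{L^2(S^1)},\qquad
\mathcal K(t)=\int_Ie^{-|t-s|}m(s)^2\,ds .
\]

\step{1}{The angular derivative}
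Let $v^\circ$ be $v$ minus its mean over each circle. Let $\chi(t)$ be a cut-off
function supported in $I$ and equal to one on $[t_-+1,t_+-1]$. On the Fourier mode
$l\ne0$, the Green function of $-\Delta$ is $e^{-|l||t-s|}/(2|l|)$. Hence
\[
\chi(t)n(t)\le\frac12\int_Ie^{-|t-s|}\|\Delta(\chi v^\circ)(s,\cdot)\|_{L^2(S^1)}\,ds .
\]
The terms containing derivatives of $\chi$ contribute at most $Cw(t)$. Moreover
$\int_Ie^{-|t-s|}e^{3s/2}\,ds\le Ce^t$. So \eqref{eq:Delta-v} yields
\begin{equation}\label{eq:angular}
n(t)\le C\big(w(t)+\eps^2+\mathcal K(t)\big),\qquad t\in I .
\end{equation}
Near the ends of $I$ this is trivial, since $w\ge c$ there.

\step{2}{The curvature}
By \eqref{eq:m} and the energy bound, $\int_Im^2\le C$. By Lemma \ref{lem:basic}(3),
$\eps|I|\le C$. Thus \eqref{eq:angular} gives $\int_In\le C$.

Let $\kappa(t)$ be the mean of $|F_A|$ over $\partial D_{e^t}(x^i)$. According to
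\eqref{eq:Kato}, the radial derivative of $|F_A|$ is controlled by the angular
derivative of the section. So $|\kappa'|\le C(n+e^t)$ on $I$, and $\kappa$ varies by
at most $C$ along each neck centered at $x^i$. The rest of
$[\log r^i,\log\frac12]$ consists of at most $N+1$ intervals of length at most
$2\log L$. On these $\kappa$ varies by at most $C_L$, and
$\kappa(\log\frac12)\le C$, because $|F_A|$ is bounded in $W^{1,2}(D)$. Finally, by
\eqref{eq:Kato}, the oscillation of $|F_A|$ on each circle of a neck is bounded. We
conclude that $|F_A|\le C_L$ on $T_L$.

\step{3}{The radial derivative}
By Step 2 and Lemma \ref{lem:poho}, for $t\in I$,
\begin{equation}\label{eq:poho-cyl}
\Big|\int_{S^1}f\big((2\alpha-1)|\nabla_{A,t}v|^2-|\nabla_{A,\theta}v|^2\big)\,d\theta
-\eps P(t)\Big|\le C_Le^{2t},
\end{equation}
where $P(t)=2\int_{D_{e^t}(x^i)}f|\nabla_Au|^2(1+(x-x^i)\cdot\nabla\psi)$. We have
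$c\le P\le C$. The lower bound holds because the disc contains $D_{r^i}(x^i)$, which
carries a definite part of the energy of $\omega^i$. Since $1\le f\le C$ and
$|\nabla_Av-\nabla v|\le Ce^t$, the estimate \eqref{eq:poho-cyl} implies
\eqref{eq:lower}. It also implies
$\|\partial_tv(t,\cdot)\|_{L^2}\le Cn(t)+C_L(\delta+e^t)$. Combining this with
\eqref{eq:m} and \eqref{eq:angular}, we obtain
\begin{equation}\label{eq:integral}
m(t)\le C_L\big(w(t)+\delta\big)+C\mathcal K(t),\qquad t\in I .
\end{equation}

\step{4}{Iteration}
Let $S=\max_Im/(w^{2/3}+\delta)$. Then
$\mathcal K\le CS(\sup_Im)(w^{2/3}+\delta)$, so \eqref{eq:integral} gives
$S\le C_L+CS\sup_Im$. Fix $L$ so large that $C\sup_Im\le\frac12$ on all necks. Then
$m^2\le C_L(w^{4/3}+\delta^2)$, and
\[
\mathcal K(t)\le C_L\Big(w(t)\int_Iw^{1/3}+\delta^2\Big)\le C_L\big(w(t)+\delta\big).
\]
Inserting this in \eqref{eq:integral} proves \eqref{eq:upper}.
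\end{proof}

From now on $L$ is fixed. In the original variables, \eqref{eq:upper} says that
\begin{equation}\label{eq:neck-x}
|\nabla u(x)|\le C\Big(\frac1R+\frac r{|x-x^i|^2}+\frac\delta{|x-x^i|}\Big),
\qquad x\in T_L .
\end{equation}

\begin{proof}[Proof of Proposition \ref{prop:general}]
Given $x\in D$, choose $i$ with $\rho(x)=|x-x^i|+r^i$. Suppose $x$ lies in the
annulus $T_L$ of a neck centered at $x^i$. Then the first two terms of
\eqref{eq:neck-x} are bounded by $C(1+\sum_jb^{ij}(x))$, and the third by
$C\delta/\rho(x)$. Otherwise $\rho(x)$ is comparable to some $s_l^i$, and Lemma
\ref{lem:basic}(1) gives $|\nabla u(x)|\le C/s_l^i\le C(1+\sum_jb^{ij}(x))$.
\end{proof}

\section{The lower bound on the bubble scales}\label{sec:scale}
This section is devoted to the following estimate.

\begin{prop}\label{prop:ratio}
Under any of the hypotheses \textup{(i)--(iii)}, every neck satisfies
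$r/R\ge c\,\eps$.
\end{prop}

Suppose that this is false. Along a subsequence $r/(\eps R)$ converges in
$[0,\infty]$ for every neck, and the limit is zero for at least one neck. Call such
necks \emph{long}. After passing to a further subsequence, fix a long neck
$(x^i,r,R)$ whose inner radius is the smallest among all long necks.

\subsection{Rescaling an innermost long neck}
For a map $U$ write
$\Phi(U)=|\partial_1U|^2-|\partial_2U|^2-2\mathrm i\langle\partial_1U,\partial_2U\rangle$
for its Hopf differential. Set
\[
\sigma=\frac r\delta\min\Big\{\Big(\frac{\eps R}r\Big)^{1/2},\frac1\delta\Big\},
\qquad \varrho(y)=\sigma^{-1}\rho(x^i+\sigma y).
\]
Then
\begin{equation}\label{eq:sigma}
\delta^2\le r/\sigma=o(\delta),\qquad \sigma\le\sigma/R=o(\delta).
\end{equation}
The gauge transformation $\Gamma(x)=\exp\big(\sum_la_l(x^i)(x-x^i)_l\big)$ replaces
$a$ by $\tilde a=\Gamma a\Gamma^{-1}-d\Gamma\,\Gamma^{-1}$. This form is bounded in
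$W^{1,4}$ and vanishes at $x^i$, so $|\tilde a(x)|\le C|x-x^i|^{1/2}$. Define
\[
U(y)=(\Gamma u)(x^i+\sigma y).
\]

\begin{lem}\label{lem:normal}
Let $M=4N+3$. Along a subsequence the following hold.
\begin{enumerate}
\item $\varrho\to|y|$ locally uniformly. In $D_4$ we have $\varrho\ge\delta^M$ and
$\varrho|\nabla U|\le C$, and $\|\nabla U\|_{L^{2,1}(D_4)}\le C$.
\item $\varrho(y)^{3/2}\|\tau(U)\|_{L^4(D_{\varrho(y)/2}(y))}\le C\delta^{3/2}$ for
$y\in D_4$.
\item $U(1)\to q\in F$, and $\delta^{-1}(U-U(1))\to p\log|y|$ in
$C^1_\loc(\CC\setminus\{0\})$, where $0\ne p\in T_qF$.
\item $\|\Phi(U)\|_{L^1(D_3)}\le C\delta^{3/2}$.
\end{enumerate}
\end{lem}
\begin{proof}
We have $\Gamma(x^i+\sigma\,\cdot)=\mathrm{Id}+O(\sigma)$ in $C^2_\loc$, and
$\sigma=o(\delta)$. So the factor $\Gamma$ affects neither (1), nor (3), nor the
bounds of Lemma \ref{lem:basic}(1).

(1) The convergence is \eqref{eq:rho-neck}. Only the indices $j$ with $d^{ij}\le Cr$
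contribute to $\varrho$ on bounded sets. For such $j$, the number $d^{ij}=d^{ji}$ is
comparable to some $s_l^j$. The necks centered at $x^j$ below this radius have inner
radius $o(r)$, so they are not long. Hence $r^j\ge c\eps^Nd^{ij}\ge c\eps^Nr^i$. For
the same reason $r^i\ge c\eps^Nr$. By \eqref{eq:sigma} we get
$r^j/\sigma\ge c\delta^{4N+2}\ge\delta^M$. The gradient bound is Lemma
\ref{lem:basic}(1). Proposition \ref{prop:general} and scale invariance give
$\|\nabla U\|_{L^{2,1}(D_4)}\le C+C\delta\log(1/\delta)$.

(2) Rescaling \eqref{eq:tension} in the new gauge, we find on bounded sets
\[
|\tau(U)|\le C\eps\big(|\nabla^2U|+|\nabla U|^2\big)
+C\big(\sigma^2+\sigma^{3/2}|\nabla U|+\sigma^2|\nabla\tilde a|(x^i+\sigma y)\big).
\]
The last term has $L^4$ norm $O(\sigma^{3/2})$. By Lemma \ref{lem:basic}(1), the
quantity in (2) is at most $C(\eps+\sigma^{3/2})$.

(3) By \eqref{eq:sigma}, $w(\log(\sigma|y|))=o(\delta)$ locally uniformly in
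$\CC\setminus\{0\}$. By \eqref{eq:upper} and \eqref{eq:Delta-v}, the maps
$\delta^{-1}(u(x^i+\sigma y)-u(x^i+\sigma))$ are bounded in
$W^{2,4}_\loc(\CC\setminus\{0\})$, and their Laplacians tend to zero in $L^4_\loc$.
A limit $H$ is harmonic, with $|y||\nabla H|\le C$ and $H(1)=0$. The bounded
holomorphic function $y\,\partial H$ is constant. Since $H$ is real and single
valued, $H=p\log|y|$. The vector $p$ is a limit of tangent vectors, so $p\in T_qF$.
It is nonzero by \eqref{eq:lower} at $t=\log\sigma$.

(4) Let $\hat\Psi(y)=\sigma^2\Psi(x^i+\sigma y)$, and define $\hat\Theta$ likewise.
Fix $s\in(1,2)$ by $2M(1-1/s)=1/2$. By (1) and the energy bound,
$\||\nabla U|^2\|_{L^s(D_4)}\le C\delta^{-1/2}$. So \eqref{eq:T-local} and
\eqref{eq:L8} give
\[
\|\hat\Theta\|_{L^s(D_4)}\le C\big(\eps\delta^{-1/2}+\sigma^2
+\sigma^{3/2}\|F_A\|_{L^8}^2\big)\le C\delta^{3/2}.
\]
By (3), $|\hat\Psi|\le C\delta^2$ on $D_4\setminus D_3$. Take
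$\chi\in C_c^\infty(D_4)$ equal to one on $D_3$. Then \eqref{eq:Hopf} shows that
\[
\|\bar\partial(\chi\hat\Psi)+\partial(\chi\hat\Theta)\|_{L^s}\le C\delta^{3/2}.
\]
The Cauchy and Beurling transforms are bounded on $L^s(D_4)$, and hence
$\|\hat\Psi\|_{L^s(D_3)}\le C\delta^{3/2}$. Finally $f\ge1$ and $\Psi$ is gauge
invariant, so $|\Phi(U)|\le|\hat\Psi|+C\sigma^{3/2}(1+|\nabla U|)$.
\end{proof}

In each of the three cases we now show that $p=0$. This contradiction proves
Proposition \ref{prop:ratio}.

\subsection{The flux identity and locally homogeneous fibers}
Let $Q=[-1,1]^2$ and fix $c_1\in(0,\frac12)$. Subdivide $Q$ dyadically, stopping at
a square $P$ with center $y_P$ as soon as $\diam P\le c_1\varrho(y_P)$. Call the
resulting finite family $\mathcal W$. The function $\varrho$ is $1$-Lipschitz, and
$Q$ itself is subdivided because $\varrho(0)\to0$. So $\varrho$ is comparable to
$\diam P$ on each $P\in\mathcal W$. By Lemma \ref{lem:normal}(1) and (2),
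\begin{equation}\label{eq:count}
\#\mathcal W\le C\int_Q\varrho^{-2}\le C\log\frac1\delta,\qquad
\|\tau(U)\|_{L^1(Q)}\le C\delta^{3/2}\,\#\mathcal W=o(\delta).
\end{equation}

In this subsection and the next, we lift $U|_{D_4}$ to the universal cover
$\widetilde F$ in such a way that $U(1)$ converges. We keep the notation $U,q,p$.
Apply \eqref{eq:osc} to the distance from $U(y)$ to $q$. By Lemma
\ref{lem:normal}(1), the lifts stay in a fixed compact set.

Let $X$ be a smooth vector field on $\widetilde F$. By Lemma \ref{lem:normal}(3),
\[
\int_{\partial Q}\langle\partial_\nu U,X(U)\rangle
=2\pi\delta\langle p,X(q)\rangle+o(\delta).
\]
The divergence theorem and \eqref{eq:count} therefore give
\begin{equation}\label{eq:flux}
2\pi\delta\,\langle p,X(q)\rangle
=\int_Q\sum_{l=1}^2\langle\partial_lU,\nabla_{\partial_lU}X\rangle+o(\delta).
\end{equation}

\begin{proof}[Proof of Proposition \ref{prop:ratio} in case \textup{(ii)}]
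A complete, simply connected, locally homogeneous Riemannian manifold is homogeneous
\cite{Singer}. So the Killing fields of $\widetilde F$ span $T_q\widetilde F$. For
these fields the integrand in \eqref{eq:flux} vanishes, and hence $p=0$.
\end{proof}

\subsection{Two-dimensional fibers}
For a map into a K\"ahler manifold with complex structure $J$ and K\"ahler form
$\Omega$, put
\[
U'=\tfrac12(\partial_1U-J\partial_2U),\qquad U''=\tfrac12(\partial_1U+J\partial_2U).
\]
Then
\begin{gather}
\tfrac12|\nabla U|^2=|U'|^2+|U''|^2,\qquad
U^*\Omega=(|U'|^2-|U''|^2)\,dy_1\wedge dy_2,\label{eq:split}\\
(\nabla_1+J\nabla_2)U'=\tfrac12\tau(U)=(\nabla_1-J\nabla_2)U''.\label{eq:CR}
\end{gather}
If the target has real dimension two, then also $|\Phi(U)|=4|U'||U''|$.

\begin{proof}[Proof of Proposition \ref{prop:ratio} in case \textup{(i)}]
Orient $\widetilde F$, so that it becomes a Riemann surface. A bubble lifts to a
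nonconstant harmonic sphere in $\widetilde F$. Its Hopf differential vanishes, so it
is holomorphic or antiholomorphic. By uniformization, $\widetilde F$ is the Riemann
sphere with some conformal metric. Its conformal vector fields span every tangent
space. Let $X$ be one of them. Then
$\langle\xi,\nabla_\xi X\rangle=\frac12(\Div X)|\xi|^2$ for all $\xi$. By
\eqref{eq:flux} it suffices to show that
\begin{equation}\label{eq:goal}
\mathcal I:=\int_Q(\Div X)(U)\,\big(|U'|^2+|U''|^2\big)=o(\delta).
\end{equation}

\step{1}{A sign for each square}
Since $\varrho|\nabla U|\le C$, there is $c_0\in(0,\frac12)$ such that for each
$y\in Q$ the map $W(z)=U(y+c_0\varrho(y)z)$ sends $D$ into a small ball. This ball
carries a unit vector field $\mathbf e$ with uniformly bounded derivative. Let
$\mathrm i$ act as $J$, and write $W'=\zeta_1\mathbf e(W)$ and
$W''=\overline{\zeta_2}\,\mathbf e(W)$. By \eqref{eq:CR} and Lemma
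\ref{lem:normal}(1), (2) and (4), the hypotheses of Lemma \ref{lem:product} hold
with $h=C\delta^{3/2}$. Here we use that the $L^1$ norm of the Hopf differential is
scale invariant.

Take $c_1=c_0/18$ in the definition of $\mathcal W$. Then we can give each
$P\in\mathcal W$ a sign $\varsigma_P$ such that
\begin{equation}\label{eq:sign}
\varrho|U''|\le C\delta^{3/5}\text{ on }P\ \text{ if }\varsigma_P=1,\qquad
\varrho|U'|\le C\delta^{3/5}\text{ on }P\ \text{ if }\varsigma_P=-1 .
\end{equation}

\step{2}{Reduction to a line integral}
The one-form $\beta=\iota_X\Omega$ satisfies $d\beta=(\Div X)\Omega$. By
\eqref{eq:split}, \eqref{eq:sign} and Stokes' theorem,
\begin{equation}\label{eq:Stokes}
\mathcal I=\sum_{P\in\mathcal W}\Big(\varsigma_P\int_PU^*d\beta+O(\delta^{6/5})\Big)
=\int_{\mathcal Z}U^*\beta+O\Big(\delta^{6/5}\log\frac1\delta\Big),
\end{equation}
where $\mathcal Z=\sum_P\varsigma_P\,\partial P$.

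Subdivide the sides of the squares at all vertices. Then $\mathcal Z$ is an integral
one-cycle in a finite graph, with coefficients of absolute value at most two. Edges
between squares of equal sign cancel. On an edge between squares of opposite sign
both estimates in \eqref{eq:sign} hold, so $\varrho|\nabla U|\le C\delta^{3/5}$
there. On $\partial Q$ we have $|\nabla U|\le C\delta$. Hence the length $\ell$ of
the image of $\mathcal Z$, counted with multiplicity, satisfies
\[
\ell\le C\delta^{3/5}\,\#\mathcal W+C\delta\le C\delta^{3/5}\log\frac1\delta .
\]

\step{3}{The isoperimetric estimate}
Every closed curve $\gamma$ in $\widetilde F$ satisfies
$|\int_\gamma\beta|\le C\,\mathrm{length}(\gamma)^2$. To see this, embed the compact
surface $\widetilde F$ in a Euclidean space, extend $\beta$ smoothly with compact
support, and subtract the constant form $\beta(\gamma(0))$, whose integral is zero.

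An integral one-cycle in a finite graph is a sum of closed edge paths without
cancellation. The lengths of the images of these paths add up to $\ell$. Therefore
\[
\Big|\int_{\mathcal Z}U^*\beta\Big|\le C\ell^2\le C\delta^{6/5}\log^2\frac1\delta
=o(\delta).
\]
Together with \eqref{eq:Stokes} this proves \eqref{eq:goal}, and so $p=0$.
\end{proof}

\subsection{K\"ahler fibers}
\begin{proof}[Proof of Proposition \ref{prop:ratio} in case \textup{(iii)}]
Put $\gamma=1/(2M)$ and
\[
\mathfrak m=\max_{\overline D}\varrho^{1-\gamma}|U''| .
\]
By Lemma \ref{lem:normal}(3), $\delta^{-1}|U''|\to|p|/(2|y|)$ locally uniformly away
from the origin. Since $p\ne0$ and $|y|^{-\gamma}$ is unbounded, it follows that
$\mathfrak m/\delta\to\infty$. It also follows that the maximum is attained at
points $y_k\to0$. Then $s_k=\varrho(y_k)\to0$. Set
\[
W_k(z)=U(y_k+s_kz),\qquad \xi_k=\frac{W_k''}{s_k^\gamma\,\mathfrak m},\qquad
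\hat\varrho_k(z)=\frac{\varrho(y_k+s_kz)}{s_k}.
\]
We have $|\xi_k(0)|=1=\hat\varrho_k(0)$, and $|\xi_k|\le\hat\varrho_k^{\gamma-1}$ on
domains which exhaust $\CC$.

Along a subsequence, $\hat\varrho_k$ converges locally uniformly to a function
$\hat\varrho(z)=\min_j(|z-z_j|+t_j)$, where $t_j\ge0$ and $j$ runs over a nonempty
finite set. The zero set $Z$ of $\hat\varrho$ is finite and does not contain $0$. By
Lemma \ref{lem:basic}(1), we may assume that $W_k\to W$ in
$C^1_\loc(\CC\setminus Z)$. By Proposition \ref{prop:bubbling}(3), $W$ is either
constant or a bubble composed with a translation and a dilation. In both cases $W$ is
a holomorphic sphere, and $W^*TF$ is generated by its holomorphic sections.

By \eqref{eq:CR} and Lemma \ref{lem:normal}(2), on each compact subset of
$\CC\setminus Z$,
\[
\|(\nabla_1-J\nabla_2)\xi_k\|_{L^4}\le\frac{C\delta^{3/2}}{s_k^\gamma\,\mathfrak m}
\le\frac{C\delta}{\mathfrak m}\to0,
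\]
where we used $s_k\ge\delta^M$. By elliptic estimates, $\xi_k$ is bounded in
$W^{1,4}_\loc(\CC\setminus Z)$. So it subconverges locally uniformly to a section
$\xi$ of $W^*TF$ with
\[
(\nabla_1-J\nabla_2)\xi=0,\qquad |\xi|\le\hat\varrho^{\gamma-1},\qquad|\xi(0)|=1 .
\]

Choose a holomorphic section $\zeta$ of $W^*TF$ over $S^2$ with $\zeta(0)=\xi(0)$.
It is bounded, and $(\nabla_1+J\nabla_2)\zeta=0$ because $F$ is K\"ahler. Hence the
Hermitian product $(\zeta,\xi)$, taken linear in the first entry, is holomorphic on
$\CC\setminus Z$ and bounded by $C\hat\varrho^{\gamma-1}$. Its singularities are
removable because $\gamma>0$. It tends to zero at infinity because $\gamma<1$. So it
vanishes identically, although its value at $0$ is one. Thus $p\ne0$ is impossible.
\end{proof}

\section{The energy identity and the no neck property}\label{sec:EI}
\begin{proof}[Proof of Theorem \ref{thm:main}]
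We prove the three statements in reverse order.

\step{1}{The rate of blow-up}
Apply Proposition \ref{prop:ratio} to the $n_i\le N$ necks centered at $x^i$ and
multiply. This gives $r^i\ge c\eps^N$, and Lemma \ref{lem:basic}(1) yields
\eqref{eq:rate}. On each neck we now have
\[
\frac\delta{|x-x^i|}\le\frac{C\sqrt{r/R}}{|x-x^i|}
\le C\Big(\frac1R+\frac r{|x-x^i|^2}\Big).
\]
So the last term of \eqref{eq:neck-x} can be dropped, and the proof of Proposition
\ref{prop:general} gives \eqref{eq:pointwise}.

\step{2}{The no neck property}
Letting $k\to\infty$ in \eqref{eq:pointwise} shows that $u_\infty$ is Lipschitz in
$D$. Put $\omega_k^j=\omega^j((\cdot-x^j)/r^j)$. Since $\omega^j$ is smooth on
$S^2$, we have $|\nabla\omega_k^j|\le Cb^{jj}$. Thus
$|\nabla\mathcal R_k|\le C(1+\sum b^{ij})$, and consequently
\begin{equation}\label{eq:min}
|\nabla\mathcal R_k|\le\min\{|\nabla\mathcal R_k|,C\}
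+\sum_{i,j}\min\{|\nabla\mathcal R_k|,Cb^{ij}\}\quad\text{in }D.
\end{equation}
The first term is bounded and tends to zero almost everywhere. So it tends to zero
in $L^{2,1}(D)$.

Rescale the $(i,j)$ term on the scale $(x^i,d^{ij})$. It is then dominated by the
fixed function $C(1+|y|)^{-2}\in L^{2,1}(\R^2)$. It also tends to zero almost
everywhere. Indeed, the rescaled gradients of $u_\infty$, and of all bubbles on
separated scales, tend to zero off a finite set. If $(x^i,d^{ij})$ is equivalent to
some $(x^l,r^l)$, the same holds for $u_k-\omega_k^l$. If not, it holds for $u_k$
itself, by Proposition \ref{prop:bubbling}(3).

By dominated convergence, \eqref{eq:min} gives
$\|\nabla\mathcal R_k\|_{L^{2,1}(D)}\to0$. Since $\mathcal R_k\to0$ pointwise away
from the origin, \eqref{eq:osc} gives $\|\mathcal R_k\|_{L^\infty(D)}\to0$.

\step{3}{The energy identity}
By \eqref{eq:rate}, $1\le(1+e_A)^\eps\le(C\eps^{-2N})^\eps\to1$ in $D$. Away from
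$\mathcal S$ the function $e_A$ is bounded. Hence
$\mathcal L_{\alpha_k}(A_k,\phi_k)-\mathcal L(A_k,\phi_k)\to0$. The curvature term
of $\mathcal L$ converges by \eqref{eq:L8} and the convergence off $\mathcal S$. The
potential term converges because $V$ is bounded. By Step 2,
\[
\nabla_{A_k}u_k-(du_\infty+a_\infty u_\infty)-\sum_jd\omega_k^j\to0
\quad\text{in }L^2(D).
\]
The scales are separated, so the $N+1$ subtracted terms are asymptotically
orthogonal in $L^2$. Therefore
\[
\frac12\int_D|\nabla_{A_k}u_k|^2\to
\frac12\int_D|\nabla_{A_\infty}\phi_\infty|^2+\sum_jE(\omega^j).
\]
Outside the discs around $\mathcal S$, which we may take disjoint, the convergence
is smooth. Summing proves the energy identity.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:uniform}]
Otherwise there is a sequence with $\alpha_k\to1$ and
$(\alpha_k-1)^{\lfloor\Lambda/E_0\rfloor}\|\nabla_{A_k}\phi_k\|_{L^\infty}\to\infty$.
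At each blow-up point $NE_0\le\Lambda$, so this contradicts \eqref{eq:rate}.
\end{proof}

\section{Examples}\label{sec:ex}
Here $G$ is trivial, $\mu=0$, and $\Sigma$ is the unit sphere. The first example
uses rotationally symmetric maps of the kind constructed by Lamm, Malchiodi and
Micallef \cite[Section 8]{LMM}.

\begin{prop}\label{prop:tower}
For every $N\ge1$ there are $\alpha_k$-harmonic maps $u_k$ between unit two-spheres,
with $\alpha_k\to1$ and bounded $\alpha_k$-energy, which form exactly $N$ bubbles at
each pole and satisfy
\[
c(\alpha_k-1)^{-N}\le\|\nabla u_k\|_{L^\infty}\le C(\alpha_k-1)^{-N}.
\]
\end{prop}
\begin{proof}
Use polar coordinates $(s,\theta)\in[0,\pi]\times S^1$ and put $t=\log\tan(s/2)$.
Minimize $\mathcal L_\alpha$ among the $W^{1,2\alpha}$ maps
$u=(\sin h\cos\theta,\sin h\sin\theta,\cos h)$ for which $h=h(s)$ is continuous,
$h(0)=0$, and $h(\pi-s)=(2N+1)\pi-h(s)$. A minimizer exists because $W^{1,2\alpha}$
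embeds compactly in $C^0$. It is $\alpha$-harmonic by the principle of symmetric
criticality, and it is smooth for $\alpha$ near one by \cite{SU}.

The functions $\sum_{j=-N}^N2\arctan e^{t-j\lambda}$ define admissible Lipschitz
maps whose Dirichlet energy tends to $4\pi(2N+1)$ as $\lambda\to\infty$. So the
minimizers satisfy $\limsup_{\alpha\to1}\mathcal L_\alpha\le4\pi(2N+1)$. By
symmetry, bubbles form only at the poles, and equally many form at each pole. Each
bubble has energy at least $4\pi$, so there are at most $N$ at each pole.

By \eqref{eq:trace}, $0\le\tr_gT\le\eps e_A(1+e_A)^\eps$. The field
$\partial_t=\sin s\,\partial_s$ satisfies $\nabla\partial_t=\cos s\cdot\mathrm{Id}$.
Testing $\Div_gT=0$ with this field on a polar cap gives
\[
\pi f\big((\partial_th)^2-\sin^2h\big)\le2\pi T(\partial_t,\partial_t)
=\int_{\mathrm{cap}}\cos s\,\tr_gT\,dv_g\le C\eps .
\]
Thus $(\partial_th)^2\le\sin^2h+C\eps$. At $t=0$ we have $h=(N+\frac12)\pi$. Let
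$t_0<0$ be a value at which $h=\pi/2$. Then
\[
|t_0|\ge\int_{\pi/2}^{(N+1/2)\pi}\frac{dh}{\sqrt{\sin^2h+C\eps}}
\ge N\int_{-\pi/2}^{\pi/2}\frac{dx}{\sqrt{x^2+C\eps}}\ge N\log\frac1\eps-C .
\]
So $h$ rises from $0$ to $\pi/2$ within distance $C\eps^N$ of the pole. This gives
the lower bound. By \eqref{eq:rate}, there are then exactly $N$ bubbles at each
pole, and the upper bound holds.
\end{proof}

The second example adapts to the K\"ahler setting the device, used in
\cite{LW1,LW2}, of joining two minimizing spheres by a path.

\begin{prop}\label{prop:nonfree}
Let $F$ be the blow-up of a two-dimensional complex torus at two points, with any
K\"ahler metric. There are $\alpha_k$-harmonic maps $S^2\to F$ with $\alpha_k\to1$
and bounded $\alpha_k$-energy, all of whose bubbles are holomorphic, for which the
no neck property fails.
\end{prop}
\begin{proof}
Every nonconstant holomorphic sphere in $F$ covers one of the two disjoint
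exceptional curves $C_1,C_2$. Join biholomorphic parametrizations of $C_1$ and $C_2$
by a path, and let $u_\alpha$ minimize $\mathcal L_\alpha$ in the resulting homotopy
class \cite{SU}. Running through the path on a very long cylinder costs arbitrarily
little Dirichlet energy. Hence
\[
\limsup_{\alpha\to1}\mathcal L_\alpha(u_\alpha)\le\int_{C_1}\Omega+\int_{C_2}\Omega
=\int_{S^2}u_\alpha^*\Omega .
\]
By \eqref{eq:split}, $\|u_\alpha''\|_{L^2}\to0$. So the weak limit and all the
bubbles are holomorphic. The union of their images lies in $C_1\cup C_2$ together
with at most one further point.

If there were no necks, this union would be the Hausdorff limit of the connected
sets $u_{\alpha_k}(S^2)$, and so it would be connected. Then $u_{\alpha_k}(S^2)$
would lie in a small neighborhood of a point, of $C_1$, or of $C_2$. This is
impossible, because $u_{\alpha_k}$ represents the homology class $[C_1]+[C_2]$.
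\end{proof}

\end{document}
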